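\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H^{N-1}}
\newcommand{\DM}{\mathcal{DM}^\infty}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\res}{\mathbin{\llcorner}}

\begin{document}
\title[Transparent media with measure data]{Well-posedness of the stationary transparent media equation with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $-\dv\big(u^m\frac{Du}{|Du|}\big)=\mu$ in a bounded Lipschitz domain. Balducci and Segura de Le\'on proved that a solution exists when $\mu$ is a nonnegative $L^1$ function. We prove existence and uniqueness for every nonnegative finite Radon measure, with no restriction on its singular part. We also obtain a comparison principle, a stability estimate with optimal constant, and continuity under narrow convergence of the data. For $L^1$ data our notion of solution is equivalent to theirs, so their solution is unique. The part of the datum carried by an $\HH$-null set is handled by a blow-up argument, which ends in a rigidity property of weak inverse mean curvature flows.
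\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{P}
\begin{cases}
-\dv\Big(u^m\dfrac{Du}{|Du|}\Big)=\mu&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $m>0$, $\Omega\subset\R^N$ is a bounded Lipschitz domain, $N\ge2$, and $\mu$ is a nonnegative finite Radon measure. We show that it is well posed for every such $\mu$.

The operator comes from flux-limited diffusion: for $m=1$ the corresponding evolution equation models radiation in a transparent medium \cite{ACMM}. For the resolvent equation, which has an additional term $u$ on the left, existence and comparison were proved by Giacomelli, Moll and Petitta \cite{GMP}. There the additional term supplies the monotonicity. Without it, the following is known.
\begin{itemize}
\item Balducci, Oliva, Petitta and Stapenhorst \cite{BOPS} found a bounded solution of \eqref{P} for data in $L^{N,\infty}(\Omega)$ of any size.
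\item Balducci and Segura de Le\'on \cite{BS} found a solution for every $0\le f\in L^1(\Omega)$. It has no jump part, and $u^m\in L^{\frac N{N-1},\infty}(\Omega)$.
\item Formally, the equation reads $-\Delta_1u=m|Du|/u+f/u^m$. Mart\'inez Aparicio, Oliva and Petitta \cite{MOP} recently obtained bounded solutions for a class of equations containing this one, with positive data in $L^{N,\infty}(\Omega)$.
\end{itemize}
These are existence theorems, and their data are functions. We know of no uniqueness theorem for \eqref{P}, even for bounded data.

A second line of work is relevant. Where $\mu$ vanishes, $-m\log u$ solves the level set equation of inverse mean curvature flow, for which Huisken and Ilmanen \cite{HI} proved a comparison principle among locally Lipschitz weak solutions. Moser \cite{Mo} constructed such solutions from $p$-harmonic functions as $p\to1$, and a $BV$ formulation is given in \cite{MS}. The boundary condition in \eqref{P} corresponds to the outer obstacle condition of Xu \cite{Xu}. Existence and uniqueness for that flow issuing from one point, which corresponds to a single Dirac mass in a smooth domain, is stated in \cite[Theorem C.2]{ABM}. Chen and Lien \cite{CL} proved that locally bounded $BV$ solutions of the source-free equation are locally Lipschitz. In \eqref{P}, by contrast, the support of the source may be all of $\Omega$, and $u$ may be unbounded in every ball.

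Our main result, Theorem \ref{main}, says the following.
\begin{itemize}
\item Problem \eqref{P} has exactly one solution for each nonnegative finite measure. For $L^1$ data it is the only solution in the sense of \cite{BS}.
\item Two solutions satisfy, for all $0<s<t$,
\[
P\big(\{u_1^m>t\}\setminus\{u_2^m>s\}\big)\le\frac2{t-s}\,\|(\mu_1-\mu_2)^+\|,
\]
where $P$ is the perimeter. In particular, $\mu_1\le\mu_2$ implies $u_1\le u_2$.
\item The solution depends continuously on $\mu$ under narrow convergence.
\end{itemize}

The main difficulty is uniqueness. We show that the minimum of two solutions is again a solution, and we estimate its datum from below. For the part of the data that is absolutely continuous with respect to $\HH$, this is an inequality of Kato type. The remaining part is carried by a null set on which both solutions are infinite, and testing the equations does not tell which one is smaller there. The same obstacle occurs for the $p$-Laplacian, where the theory of renormalized solutions \cite{DMOP} gives only conditional uniqueness results for general measures. We overcome it by blowing up at a point where the lower bound would fail. The limiting datum turns out to have $\HH$-null support. Off that support, the two limiting solutions are inverse mean curvature flows calibrated by the same vector field. This forces them to be proportional, which gives a contradiction.

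Several tools are adapted from earlier work. The approximation scheme is Moser's \cite{Mo}, with the truncation estimates of \cite{B6} and the gradient bound of Kotschwar and Ni \cite{KN}. Recovering the concentrated part of the datum from the flux through high level sets is an idea of \cite{DMOP}. Lemmas \ref{ode} and \ref{dec} are counterparts, for $p=1$, of results in \cite{KM} and \cite{KKT}. The exclusion of jumps follows the pattern of \cite{MS,GMP,BOPS}. Our proofs do not use the existence theorems of \cite{BOPS,BS}.

The plan is as follows.
\begin{itemize}
\item Section \ref{s2} fixes notation and collects known results.
\item Section \ref{s3} contains what we need on Anzellotti pairings.
\item Section \ref{s4} defines solutions and states the main theorem.
\item Section \ref{s5} proves it.
\item Section \ref{s6} gives regularity estimates and shows that the constants are optimal.
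\end{itemize}

\section{Preliminaries}\label{s2}

\subsection{Notation}
We take $\Omega$ connected; otherwise one argues on each component. The letter $O$ denotes a connected open subset of $\R^N$, and $\nu$ is the outer normal to $\partial\Omega$. We set $N'=N/(N-1)$, $\omega_N=|B_1|$, $T_{a,b}(s)=\max\{a,\min\{s,b\}\}$ and $T_k=T_{-k,k}$. Integrals over $\partial\Omega$ are taken with respect to $\HH$. Objects defined in $\Omega$ are extended by zero when regarded as distributions in $\R^N$. The Marcinkiewicz space $L^{q,\infty}$ consists of the functions $g$ with $\sup_t t^q|\{|g|>t\}|<\infty$.

We often use that the product of a weakly convergent sequence in $L^1$ and a bounded, a.e.\ convergent sequence converges weakly in $L^1$ to the product of the limits.

\subsection{Measures}
We write $\mathcal M^+(\Omega)$ for the nonnegative finite Radon measures, $\|\cdot\|$ for the total variation, and $\mu_1\wedge\mu_2$ for the largest measure below $\mu_1$ and $\mu_2$. Narrow convergence is convergence against bounded continuous functions. In $\mathcal M^+(\Omega)$ it amounts to distributional convergence together with convergence of the masses.

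For a nonnegative Radon measure $\sigma$, let
\[
\Theta_\sigma=\big\{x:\ \limsup_{r\to0}r^{1-N}\sigma(B_r(x))=\infty\big\}.
\]
By \cite[Theorem 2.56]{AFP},
\begin{equation}\label{dens}
\HH(\Theta_\sigma)=0,\qquad \sigma(A\setminus\Theta_\sigma)=0\quad\text{for each Borel set $A$ with }\HH(A)=0.
\end{equation}
If $\pi$ is another Radon measure, Besicovitch's theorem gives, for $\sigma$-a.e.\ $x$,
\begin{equation}\label{bes}
|\pi-c\sigma|(B_r(x))=o\big(\sigma(B_r(x))\big)\quad\text{as }r\to0,\qquad c=\tfrac{d\pi}{d\sigma}(x)\in\R,
\end{equation}
for open and for closed balls. Here $d\pi/d\sigma$ is the density of the absolutely continuous part.

\subsection{Functions of bounded variation}
Our reference is \cite[Chapter 3]{AFP}. For $g\in BV_\loc(O)$, the symbols $S_g$, $J_g$, $\tilde g$ and $g^*$ denote the approximate discontinuity set, the jump set, the approximate limit and the precise representative. Locally bounded $BV$ functions satisfy $D(gh)=g^*Dh+h^*Dg$.

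We write $g\in DBV_\loc(O)$ if $\HH(S_g)=0$, or equivalently $\HH(J_g)=0$. In that case $|Dg|(\{\tilde g=t\})=0$ for every $t$, and $D\Phi(g)=\Phi'(\tilde g)Dg$ for Lipschitz, piecewise $C^1$ functions $\Phi$. Moreover, if $\{g>t\}$ has locally finite perimeter, then $|D\chi_{\{g>t\}}|$ is concentrated on $\{\tilde g=t\}$. As in \cite{BS}, a function $u\ge0$ belongs to $DTBV(\Omega)$ if $T_{a,b}(u)\in DBV(\Omega)$ for all $0<a<b<\infty$.

The trace of $g\in BV(\Omega)$ is $g^\Omega$, written $g$ in boundary integrals. For $E\subset\Omega$ we set
\[
P(E)=|D\chi_E|(\R^N)=|D\chi_E|(\Omega)+\int_{\partial\Omega}\chi_E .
\]
The isoperimetric inequality reads $N\omega_N^{1/N}|E|^{1/N'}\le P(E)$.

\subsection{A gradient estimate}
The following is the Euclidean case of \cite[Theorem 1.1]{KN}.

\begin{theorem}\label{kn}
If $1<p\le2$ and $U>0$ is $p$-harmonic in $B_r$, then $(p-1)|\nabla\log U|\le C/r$ in $B_{r/2}$, with $C$ depending only on $N$.
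\end{theorem}

\section{Pairings with a divergence-measure field}\label{s3}

Although our fluxes are unbounded, we only need pairings with bounded fields. Let $\DM(\Omega)$ be the space of bounded fields whose divergence is a finite measure, and let $\DM_\loc(O)$ be its local version. The following facts are from \cite{A,CF,ACM,CDC}.

Let $Y\in\DM_\loc(O)$ and $g\in BV_\loc(O)\cap L^\infty_\loc(O)$. Then $|\dv Y|\ll\HH$, and
\begin{equation}\label{leib}
\dv(gY)=g^*\dv Y+(Y,Dg),\qquad |(Y,Dg)|\le\|Y\|_\infty|Dg|,
\end{equation}
where the first identity defines the measure $(Y,Dg)$. The coarea formula $(Y,Dg)=\int_\R(Y,D\chi_{\{g>t\}})\,dt$ holds. On $J_g$ the field $Y$ has two normal traces, bounded by $\|Y\|_\infty$. Hence, if $g^\pm$ are the traces of $g$,
\begin{equation}\label{jump}
|\dv(gY)|\res J_g\le\|Y\|_\infty(|g^+|+|g^-|)\,\HH\res J_g .
\end{equation}
If $Y\in\DM(\Omega)$ and $g\in BV(\Omega)\cap L^\infty(\Omega)$, there is a normal trace $[Y,\nu]$, linear in $Y$, such that $|[Y,\nu]|\le\|Y\|_\infty$, $[gY,\nu]=g^\Omega[Y,\nu]$ and
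\begin{equation}\label{green}
\int_\Omega g^*\dv Y+\int_\Omega(Y,Dg)=\int_{\partial\Omega}g\,[Y,\nu].
\end{equation}

For unbounded $g\in BV_\loc(O)$ we put $(Y,Dg)=\lim_k(Y,DT_k(g))$. The limit exists locally in total variation, because $|D(g-T_k(g))|\to0$ on compact sets. It is bilinear and satisfies the inequality in \eqref{leib}.

\begin{lemma}\label{lin}
Let $g,g_1,\dots,g_l\in BV_\loc(O)$ satisfy $Dg=\sum a_iDg_i$, with $a_i$ bounded Borel functions. Then $(Y,Dg)=\sum a_i(Y,Dg_i)$.
\end{lemma}

\begin{proof}
Split $O$ into finitely many Borel sets on each of which every $a_i$ is within $\varepsilon$ of a constant $c_i$. On such a set, apply the inequality in \eqref{leib} to $g-\sum c_ig_i$ and to each $g_i$. This gives $|(Y,Dg)-\sum a_i(Y,Dg_i)|\le2\varepsilon\|Y\|_\infty\sum|Dg_i|$. Let $\varepsilon\to0$.
\end{proof}

\section{Statement of the main result}\label{s4}

\begin{defin}\label{def}
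Let $m>0$ and $\mu\in\mathcal M^+(\Omega)$. A function $u\ge0$ is a \emph{solution} of \eqref{P} if $v:=u^m\in L^1(\Omega)$ and there is a vector field $z$, with $|z|\le v$ a.e., such that
\begin{equation}\label{S1}
-\dv z=\mu\quad\text{in }\mathcal D'(\Omega)
\end{equation}
and, for every $t>0$, the set $E_t=\{v>t\}$ has finite perimeter and
\begin{equation}\label{S2}
t\,|D\chi_{E_t}|\le\mu+\dv(z\chi_{E_t})\quad\text{in }\mathcal D'(\R^N).
\end{equation}
\end{defin}

\begin{remark}
Inside $\Omega$, condition \eqref{S2} says that the flux through $\partial E_t$ is as large as $|z|\le v$ allows; this is the meaning of $z=u^mDu/|Du|$. On $\partial\Omega$ it encodes the relaxed Dirichlet condition. It suffices to check \eqref{S2} for a dense set of levels, by approximating $t$ from above and using lower semicontinuity.
\end{remark}

For comparison, we recall the notion used in \cite[Definition 4.1]{BS} for $0\le f\in L^1(\Omega)$. There one asks that $0\le u\in DTBV(\Omega)$, that $u^m\in L^{N',\infty}(\Omega)$, and that $T_b(u)^{m+1}\in BV(\Omega)$ for a.e.\ $b>0$. One also asks for a field $z$ with $|z|\le u^m$ and $-\dv z=f$ such that, for a.e.\ $0<a<b$,
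\begin{equation}\label{BS2}
(z,DT_{a,b}(u)):=\dv(T_{a,b}(u)z)+T_{a,b}(u)f=\tfrac1{m+1}|DT_{a,b}(u)^{m+1}|\quad\text{in }\Omega.
\end{equation}
Finally, $z$ must have a normal trace $[z,\nu]\in L^1(\partial\Omega)$, in the sense of Green's formula with smooth test functions, and $[z,\nu]=-(u^\Omega)^m$ on $\{u^\Omega>0\}$.

\begin{theorem}\label{main}
Let $m>0$.
\begin{enumerate}
\item[(i)] For every $\mu\in\mathcal M^+(\Omega)$, problem \eqref{P} has exactly one solution $u$. It belongs to $DTBV(\Omega)$, and $\log u\in DBV(\Omega)$ if $\mu\ne0$. Moreover,
\begin{gather}
N\omega_N^{1/N}\,t\,|\{u^m>t\}|^{1/N'}\le tP(\{u^m>t\})\le\mu(\Omega)\quad\text{for all }t>0,\label{marc}\\
\int_\Omega z\cdot\nabla\varphi+\int_{\partial\Omega}u^m\varphi=\int_\Omega\varphi\,d\mu\quad\text{for all }\varphi\in C^1(\R^N).\label{robin}
\end{gather}
\item[(ii)] If $u_1,u_2$ are the solutions with data $\mu_1,\mu_2$, then for all $0<s<t$
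\begin{equation}\label{stab}
P\big(\{u_1^m>t\}\setminus\{u_2^m>s\}\big)\le\frac2{t-s}\,\|(\mu_1-\mu_2)^+\|.
\end{equation}
In particular, $\mu_1\le\mu_2$ implies $u_1\le u_2$ a.e.
\item[(iii)] If $\mu_n\to\mu$ narrowly, the corresponding solutions satisfy $u_n^m\to u^m$ in $L^q(\Omega)$ for every $1\le q<N'$.
\item[(iv)] If $\mu=f\in L^1(\Omega)$, a function is a solution in the sense of \cite{BS} if and only if it is a solution in the sense of Definition \ref{def}.
\end{enumerate}
\end{theorem}

Uniqueness is asserted for $u$, not for the field $z$.

\section{Proof of the main result}\label{s5}

The exponent $m$ plays no role once we pass to $v=u^m$. We therefore also call $v$, or the triple $(v,z,\mu)$, a solution. Testing \eqref{S2} with $1$ gives \eqref{marc}. In particular, $v\equiv0$ if and only if $\mu=0$.

\subsection{Approximating problems and existence}

\begin{proposition}\label{exist}
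For every $\mu\in\mathcal M^+(\Omega)$ there is a solution $v$ with the following property. If $B_r(x)\subset\Omega$ and $\mu(B_r(x))=0$, then a representative of $v$ satisfies
\begin{equation}\label{lip}
v(y)\le e^{C|y-y'|/r}v(y')\quad\text{for all }y,y'\in B_{r/4}(x),\qquad C=C(N).
\end{equation}
\end{proposition}

\begin{proof}
Let $f_n$ be the mollification at scale $1/n$ of $\mu\res\{\operatorname{dist}(\cdot,\partial\Omega)>2/n\}$. Then $f_n\to\mu$ narrowly and $\int f_n\le M:=\mu(\Omega)$. Take $p=p_n\downarrow1$ with $p\le3/2$, and let $0\le U_n\in W^{1,p}_0(\Omega)$ solve $-\Delta_pU_n=f_n$. Set
\[
v_n=U_n^{p-1},\qquad z_n=|\nabla U_n|^{p-2}\nabla U_n .
\]

\emph{Step 1: estimates.} Testing with $T_k(U_n)$ gives $\int|\nabla T_k(U_n)|^p\le kM$. Apply the Sobolev inequality, whose constant is bounded for $1<p\le3/2$, with $k=t^{1/(p-1)}$. We get $t|\{v_n>t\}|^{1-p/N}\le CM$. Since $|\Omega|<\infty$, this gives the first of the following estimates, and Chebyshev's inequality gives the second:
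\begin{equation}\label{cheb}
|\{v_n>t\}|\le Ct^{-N'},\qquad |\{v_n\le a,\ |z_n|>b\}|\le\frac Mb\Big(\frac ab\Big)^{\frac1{p-1}}\quad(0<a<b).
\end{equation}
Taking $a=b^\theta$, with $1/N'<\theta<1$ and $b>1$, we obtain $|\{|z_n|>b\}|\le Cb^{-\theta N'}+Mb^{\theta-2}$. So $v_n$ and $z_n$ are equi-integrable.

The set $\{|z_n|>v_n+2\delta,\ v_n\le J\delta\}$ is covered by the sets $\{v_n\le j\delta,\ |z_n|>(j+1)\delta\}$, $1\le j\le J$. Thus \eqref{cheb} also shows that $(|z_n|-v_n)^+\to0$ in measure, hence in $L^1(\Omega)$.

\emph{Step 2: the limit.} On $\{U_n>0\}$ put $\ell=|\nabla U_n|/U_n$. Then $|\nabla v_n|=(p-1)v_n\ell$, and $\ell^p\ge\ell-1$ gives
\[
z_n\cdot\nabla v_n=(p-1)v_n^2\ell^p\ge v_n|\nabla v_n|-(p-1)v_n^2 .
\]
For $0<a<b$, let $S=(T_{a,b}-a)/(b-a)$ and $\Gamma=(T_{a,b}^2-a^2)/(2(b-a))$. Testing with $S(v_n)\varphi$, where $0\le\varphi\in C^1(\R^N)$, yields
\begin{equation}\label{appr}
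\int_{\R^N}\varphi|\nabla\Gamma(v_n)|\le\int_\Omega f_n\varphi-\int_\Omega S(v_n)z_n\cdot\nabla\varphi+\frac{(p-1)b^2}{b-a}\int_\Omega\varphi .
\end{equation}
With $\varphi=1$, this shows that each sequence $T_{a,b}(v_n)$ is bounded in $BV(\Omega)$. By a diagonal argument and Step 1, along a subsequence $v_n\to v$ a.e.\ and in $L^1(\Omega)$, and $z_n\rightharpoonup z$ in $L^1(\Omega)^N$. The limits satisfy $|z|\le v$ and \eqref{S1}.

In \eqref{appr}, let $n\to\infty$ and then $b\downarrow a$. In the second limit, $S(v)\to\chi_{E_a}$ and $\Gamma(v)\to a\chi_{E_a}$ boundedly. Lower semicontinuity gives \eqref{S2}.

\emph{Step 3: the gradient bound.} If $\mu(B_r(x))=0$, then $U_n$ is $p$-harmonic in $B_{r/2}(x)$ for large $n$, so it is positive or identically zero there. By Theorem \ref{kn}, $v_n$ satisfies \eqref{lip}. This inequality passes to the limit.
\end{proof}

\subsection{Local solutions and main estimates}

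A \emph{local solution} in $O$ is a triple $(v,z,\mu)$ with $|z|\le v\in L^1_\loc(O)$ and $\mu=-\dv z\ge0$, such that for every $t>0$ the set $E_t=\{v>t\}$ has locally finite perimeter and
\begin{equation}\label{L}
\mu^t:=-\dv\big(z\chi_{\{v\le t\}}\big)\ge t|D\chi_{E_t}|\quad\text{in }O .
\end{equation}
This is just \eqref{S2} in $\mathcal D'(O)$. Solutions and local solutions are preserved by translations, dilations and multiplication by positive constants.

For Lipschitz $\varphi\ge0$ with compact support in $O$, we have $\int\varphi\,d\mu\le\int v|\nabla\varphi|$ and
\begin{equation}\label{cac}
t\int\varphi|D\chi_{E_t}|\le\min\Big\{\int_{\{v\le t\}}v|\nabla\varphi|,\ \int\varphi\,d\mu+\int_{E_t}v|\nabla\varphi|\Big\}.
\end{equation}
Since $t\chi_{E_t}\le v$, the Sobolev inequality gives
\begin{equation}\label{sob}
t\|\varphi\chi_{E_t}\|_{L^{N'}}\le C\Big(\int\varphi\,d\mu+\int_{E_t}v|\nabla\varphi|\Big)\le C\int v|\nabla\varphi| .
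\end{equation}

\begin{lemma}\label{comp}
Let $(v_n,z_n,\mu_n)$ be local solutions in $O$, with $v_n$ bounded in $L^1_\loc(O)$. Along a subsequence, $v_n\to v$ a.e.\ and in $L^1_\loc$, $z_n\rightharpoonup z$ in $L^1_\loc$, $\mu_n\to\mu$ weakly-$*$, and $(v,z,\mu)$ is a local solution.

If instead $v_n$ are solutions in $\Omega$ and $\mu_n\to\mu$ narrowly, then a subsequence converges in $L^q(\Omega)$, for all $q<N'$, to a solution with datum $\mu$.
\end{lemma}

\begin{proof}
By \eqref{sob}, $v_n$ is bounded in $L^{N',\infty}_\loc$. By \eqref{cac} and the coarea formula, each sequence $T_{a,b}(v_n)$ is bounded in $BV_\loc$. This gives the stated convergences, and $|z|\le v$. If $|\{v=t\}|=0$, then $\chi_{\{v_n>t\}}\to\chi_{E_t}$ a.e., so \eqref{L} passes to the limit. For the second statement, argue in the same way with \eqref{marc} and \eqref{S2}.
\end{proof}

We shall use twice the following elementary fact.
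\begin{equation}\label{fact}
\parbox{0.85\textwidth}{If $\zeta\ge0$ is nondecreasing and absolutely continuous, $\zeta^{1/N'}\le C\zeta'$ a.e.\ near $0$, and $\zeta(\rho)=o(\rho^N)$, then $\zeta$ vanishes near $0$.}
\end{equation}
Indeed, otherwise $(\zeta^{1/N})'\ge1/(NC)$ a.e.\ near $0$.

\begin{lemma}\label{ode}
Let $(v,z,\mu)$ be a local solution in $O$, let $B_R=B_R(x)\Subset O$, and let $t>0$.
\begin{enumerate}
\item[(a)] The function $\zeta(\rho)=\frac1t\int_{E_t\cap B_\rho}v$ satisfies, with $C_0=C_0(N)$,
\[
\zeta(\rho)^{1/N'}\le C_0\big(t^{-1}\mu(B_\rho)+\zeta'(\rho)\big)\quad\text{for a.e. }\rho\in(0,R).
\]
\item[(b)] For $0<r<R$,
\[
\fint_{B_r}v\le C(N)\Big(\fint_{B_R}v+\sup_{r\le\rho\le R}\rho^{1-N}\mu(B_\rho)\Big).
\]
\item[(c)] If $\{v\le t\}$ has density $0$ at $x$, then $v>t$ a.e.\ near $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the cut-off functions $\varphi_\varepsilon(y)=\min\{1,(\rho-|y-x|)^+/\varepsilon\}$ and let $\varepsilon\to0$.

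(a) Let $\rho$ be a point of differentiability of $\zeta$. For every $s\ge t$, inequality \eqref{sob} at level $s$ gives $s|E_s\cap B_\rho|^{1/N'}\le t\Lambda$, where $\Lambda=C(t^{-1}\mu(B_\rho)+\zeta'(\rho))$. Hence
\[
\zeta(\rho)=|E_t\cap B_\rho|+\frac1t\int_t^\infty|E_s\cap B_\rho|\,ds\le N\Lambda^{N'}.
\]

(b) Define $\delta$ by $\delta^{-1/N}=C_0(N+2)$. Take any $t$ with
\[
t\delta>R^{-N}\int_{B_R}v+\sup_{r\le\rho\le R}\rho^{1-N}\mu(B_\rho).
\]
Then $\zeta(R)<\delta R^N$. At a.e.\ $\rho\in(r,R)$ where $\zeta(\rho)\ge\delta\rho^N$, part (a) gives $\zeta'(\rho)\ge(N+1)\delta\rho^{N-1}$. So if $\zeta(\rho)-\delta\rho^N$ were positive at $r$, it would stay positive up to $R$. Therefore $\zeta(r)\le\delta r^N$, and $\int_{B_r}v\le t(\omega_N+\delta)r^N$.

(c) The first bound in \eqref{cac} and the Sobolev inequality give $\|\varphi\chi_{\{v\le t\}}\|_{L^{N'}}\le C\int_{\{v\le t\}}|\nabla\varphi|$. So \eqref{fact} applies to the function $\rho\mapsto|B_\rho\setminus E_t|$.
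\end{proof}

\subsection{Absence of jumps and decomposition of the datum}

In this subsection $(v,z,\mu)$ is a local solution in $O$ with $v\not\equiv0$.

\begin{lemma}\label{nojump}
One has $v>0$ a.e., $\phi:=\log v\in DBV_\loc(O)$, and $w:=z/v\in\DM_\loc(O)$. The measure $\gamma:=-\dv w$ satisfies $\gamma\ge|D\phi|$.
\end{lemma}

\begin{proof}
Put $w=0$ where $v=0$. Then $w=\int_0^\infty z\chi_{\{v\le t\}}\,t^{-2}dt$. By \eqref{L} and the coarea formula, for every $\varepsilon>0$,
\[
-\dv w\ge\int_\varepsilon^\infty|D\chi_{E_t}|\,\frac{dt}t=|D\log\max\{v,\varepsilon\}| .
\]
The functions $\log\max\{v,\varepsilon\}$, $\varepsilon<1$, are uniformly bounded on a fixed set of positive measure. By Poincar\'e's inequality, they are bounded in $BV_\loc(O)$. Letting $\varepsilon\to0$, we find $\phi\in BV_\loc(O)$ and $\gamma\ge|D\phi|$.

Now write
\begin{equation}\label{gt}
z\chi_{\{v\le t\}}=g_tw,\qquad g_t=T_t(v)-t\chi_{E_t}\in BV_\loc\cap L^\infty .
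\end{equation}
Let $v^-<v^+$ be the exponentials of the traces of $\phi$ on $J_\phi$, and let $J=\{x\in J_\phi:v^-<t<v^+\}$. On $J$ the traces of $g_t$ are $v^-$ and $0$, while $\chi_{E_t}$ jumps by $1$. By \eqref{L} and \eqref{jump},
\[
t\,\HH\res J\le\mu^t\res J\le v^-\,\HH\res J .
\]
Hence $\HH(J)=0$. Taking $t$ rational, we get $\HH(J_\phi)=0$.
\end{proof}

We set $\tilde v=e^{\tilde\phi}$ and
\[
\Sigma_v=S_\phi\cup\Theta_\mu,\qquad \mu_d=\mu\res(O\setminus\Sigma_v).
\]
By \eqref{dens}, $\HH(\Sigma_v)=0$, and $\mu_d$ is the part of $\mu$ that is absolutely continuous with respect to $\HH$.

The next lemma says that, near a point outside $\Sigma_v$, a fixed fraction of the datum cannot be carried away through a set where $v$ is large.

\begin{lemma}\label{thin}
Let $x\in O\setminus\Sigma_v$ and $t>\tilde v(x)$. Let $X$ be a field whose divergence is a Radon measure near $x$. Suppose that, for some $L>0$ and all small $\rho$,
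\[
|X|\le Lv\chi_{E_t}\ \text{ a.e.\ in }B_\rho(x),\qquad \mu(B_\rho(x))\le-L\dv X(B_\rho(x)).
\]
Then $x\notin\supp\mu$.
\end{lemma}

\begin{proof}
Let $\zeta$ be as in Lemma \ref{ode}. Since $x\notin\Theta_\mu$, Lemma \ref{ode}(b) shows that the functions $v(x+\rho\,\cdot)$ are bounded in $L^1(B_2)$ as $\rho\to0$. They converge in measure to $\tilde v(x)$, hence in $L^1(B_1)$ by Lemma \ref{comp}. As $t>\tilde v(x)$, it follows that $\zeta(\rho)=o(\rho^N)$.

Testing $\dv X$ with the cut-off functions $\varphi_\varepsilon$ gives $\mu(B_\rho)\le L^2t\,\zeta'(\rho)$ for a.e.\ small $\rho$. By Lemma \ref{ode}(a), $\zeta^{1/N'}\le C_0(1+L^2)\zeta'$. By \eqref{fact}, $\zeta$ vanishes near $0$, and then so does $\mu(B_\rho)$.
\end{proof}

\begin{lemma}\label{dec}
One has
\begin{equation}\label{weq}
(w,D\phi)=|D\phi|,\qquad \gamma=|D\phi|+\frac{\mu_d}{\tilde v}.
\end{equation}
For every $t$ with $\gamma(\{\tilde v=t\})=0$, hence for all but countably many $t$,
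\begin{equation}\label{mut}
(w,D\chi_{E_t})=|D\chi_{E_t}|,\qquad \mu^t=\mu_d\res\{\tilde v<t\}+t|D\chi_{E_t}| .
\end{equation}
\end{lemma}

\begin{proof}
For such $t$, formulas \eqref{gt} and \eqref{leib} and Lemma \ref{lin} give
\[
\mu^t=\tilde v\chi_{\{\tilde v<t\}}\big(\gamma-(w,D\phi)\big)+t(w,D\chi_{E_t}).
\]
Restrict this identity to $\{\tilde v=t\}$, which carries $|D\chi_{E_t}|$, and use \eqref{L}. We obtain $(w,D\chi_{E_t})=|D\chi_{E_t}|$. The coarea formula then gives $(w,D\phi)=|D\phi|$. With $\mu_0:=\tilde v(\gamma-|D\phi|)\ge0$, we thus have
\[
\mu^t=\mu_0\res\{\tilde v<t\}+t|D\chi_{E_t}| .
\]
Since $\mu^t\to\mu$ in distributions as $t\to\infty$, the measure $\mu_\infty:=\mu-\mu_0$ is nonnegative. Also $\mu_0(\Sigma_v)=0$, because $\gamma\ll\HH$. It remains to prove that $\mu_\infty(O\setminus\Sigma_v)=0$.

Otherwise, for some $t$ as above, $\mu_\infty$ charges $A=\{\tilde v<t\}\setminus\Sigma_v$. Since $|D\chi_{E_t}|(A)=0$, by \eqref{bes} there is $x\in A\cap\supp\mu$ such that
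\[
\frac{\mu_\infty(B_\rho(x))}{\mu(B_\rho(x))}\to c>0,\qquad\frac{|D\chi_{E_t}|(B_\rho(x))}{\mu(B_\rho(x))}\to0 .
\]
The field $X=z\chi_{E_t}$ satisfies $-\dv X=\mu-\mu^t\ge\mu_\infty-t|D\chi_{E_t}|$. This contradicts Lemma \ref{thin}.
\end{proof}

\subsection{The boundary condition}

Let $(v,z,\mu)$ be a local solution in $\Omega$ with $v\not\equiv0$. There are Lipschitz functions $\varphi_j\uparrow1$ with compact support in $\Omega$ and $\sup_j\int|\nabla\varphi_j|<\infty$. Testing with them shows that $\gamma$ and $\mu^t$ are finite. Hence $w\in\DM(\Omega)$ and $\phi\in BV(\Omega)$, and $v$ has a trace $v^\Omega=e^{\phi^\Omega}$, positive and finite $\HH$-a.e.

We call $t>0$ \emph{regular} if $\gamma(\{\tilde v=t\})=0$ and $\HH(\{v^\Omega=t\})=0$. Only countably many levels are not regular. For regular $t$ and $\varphi\in C^1(\R^N)$, formulas \eqref{gt} and \eqref{green} give
\begin{equation}\label{greent}
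\int_\Omega\varphi\,d\mu^t=\int_{\{v\le t\}}z\cdot\nabla\varphi-\int_{\partial\Omega\cap\{v<t\}}\varphi\,v\,[w,\nu].
\end{equation}
In particular, along regular levels,
\begin{equation}\label{mass}
\mu(\Omega)\le\liminf_{t\to\infty}\mu^t(\Omega)\le\int_{\partial\Omega}v .
\end{equation}

\begin{lemma}\label{bdry}
Suppose $\mu(\Omega)<\infty$. Then $(v,z,\mu)$ is a solution if and only if $\int_{\partial\Omega}v\le\mu(\Omega)$. In that case $[w,\nu]=-1$, identity \eqref{robin} holds, and $\mu^t\to\mu$ narrowly as $t\to\infty$ along regular levels.
\end{lemma}

\begin{proof}
Let $v$ be a solution. Letting $t\to0$ in \eqref{S2}, we see that $\kappa=\mu+\dv z$ is a nonnegative measure in $\R^N$. It is carried by $\partial\Omega$ and has mass $\mu(\Omega)$. By \eqref{greent}, for regular $t$ condition \eqref{S2} reads
\[
t|D\chi_{E_t}|\le\kappa+\mu^t+v^\Omega\chi_{\{v^\Omega<t\}}[w,\nu]\,\HH\res\partial\Omega .
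\]
Thus $\kappa\ge t\,\HH$ on $\{v^\Omega>t\}$. It follows that $\kappa\ge v^\Omega\HH\res\partial\Omega$, and so $\int_{\partial\Omega}v\le\mu(\Omega)$.

Conversely, assume this inequality. By \eqref{greent}, $\mu^t(\Omega)\to-\int_{\partial\Omega}v[w,\nu]$, and equality must hold throughout \eqref{mass}. Since $v^\Omega>0$, we get $[w,\nu]=-1$, and $\mu^t\to\mu$ narrowly. Next,
\[
tP(E_t)\le\mu^t(\Omega)+t\,\HH(\{v^\Omega>t\})\le\int_{\partial\Omega}v ,
\]
so $v\in L^{N',\infty}(\Omega)\subset L^1(\Omega)$. Letting $t\to\infty$ in \eqref{greent} gives \eqref{robin}. Subtracting \eqref{greent} from \eqref{robin}, we obtain for $\varphi\ge0$
\begin{equation}\label{level}
\int_\Omega\varphi\,d\mu-\int_{E_t}z\cdot\nabla\varphi=\int_\Omega\varphi\,d\mu^t+\int_{\partial\Omega\cap\{v>t\}}\varphi v\ge t\int_{\R^N}\varphi|D\chi_{E_t}| .
\end{equation}
This is \eqref{S2}.
\end{proof}

\begin{lemma}\label{equiv}
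Every solution $u$ belongs to $DTBV(\Omega)$, and assertion {\rm(iv)} of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
We may assume $u\not\equiv0$. Let $u$ be a solution. The functions $T_{a,b}(u)$ and $T_b(u)^{m+1}$ are Lipschitz functions of $\phi$, so they belong to $DBV(\Omega)$. If $\mu=f\in L^1(\Omega)$, then \eqref{mut} gives, for a.e.\ $r>0$,
\[
\dv(z\chi_{\{u>r\}})+f\chi_{\{u>r\}}=r^m|D\chi_{\{u>r\}}|\quad\text{in }\Omega .
\]
Integrating over $r\in(a,b)$ yields \eqref{BS2}. The remaining conditions of \cite{BS} are \eqref{marc} and \eqref{robin}.

Conversely, let $u$ be a solution in the sense of \cite{BS}, and let $S=(T_{a,b}-a)/(b-a)$. Since $0\le S\le1$, identity \eqref{BS2} implies
\[
\Big|D\frac{T_{a,b}(u)^{m+1}-a^{m+1}}{(m+1)(b-a)}\Big|\le f+\dv(S(u)z)\quad\text{in }\Omega .
\]
Letting $b\downarrow a$ gives \eqref{L} with $t=a^m$, for a.e.\ $a$. So $(u^m,z,f)$ is a local solution, and $u^\Omega>0$ a.e. Hence $[z,\nu]=-(u^\Omega)^m$ a.e.\ on $\partial\Omega$. Green's formula gives $\int_{\partial\Omega}u^m=\int_\Omega f$, and Lemma \ref{bdry} applies.
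\end{proof}

\subsection{Comparison for diffuse data}

We first compare two solutions that are already ordered.

\begin{lemma}\label{ord}
Let $(v,z,\mu)$ and $(V,Z,\eta)$ be nonzero solutions with $V\le v$. Then, for $0<s<t$,
\[
P\big(\{v>t\}\setminus\{V>s\}\big)\le\frac2{t-s}\|(\mu-\eta)^+\| .
\]
\end{lemma}

\begin{proof}
Let $W=Z/V$ and $\hat\gamma=-\dv W$. By lower semicontinuity we may assume that $s$ is regular for $V$, that $t$ is regular for $v$, and that $\hat\gamma(\{\tilde v=t\})=0$. Put
\[
E=\{v>t\},\qquad G=\{V>s\},\qquad F=\{\tilde v<t\}\setminus(\Sigma_v\cup\Sigma_V).
\]
By \eqref{mut} and the equality in \eqref{level} with $\varphi=1$,
\[
\mu(\Omega\setminus F)=t|D\chi_E|(\Omega)+\int_{\partial\Omega\cap\{v>t\}}v .
\]
The function $g=(1-\chi_E)T_t(V)$ satisfies $Dg=\tilde V\chi_FD\log V-\tilde VD\chi_E$ in $\Omega$. Apply \eqref{green} to $W$ and $g$, using Lemma \ref{lin}, \eqref{weq} and $[W,\nu]=-1$. The terms containing $|D\log V|$ cancel, leaving
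\[
\eta(F)=-\int_\Omega\tilde V(W,D\chi_E)+\int_{\partial\Omega\cap\{v<t\}}V .
\]
Since $\eta(\Omega)=\int_{\partial\Omega}V$, the two identities give
\begin{equation}\label{defect}
\int_\Omega(t-\tilde V)|D\chi_E|+\int_{\partial\Omega\cap\{v>t\}}(v-V)\le(\mu-\eta)(\Omega\setminus F)\le\|(\mu-\eta)^+\| .
\end{equation}
Both integrands are nonnegative, because $\tilde V\le\tilde v=t$ holds $|D\chi_E|$-a.e.\ in $\Omega$.

In $\Omega$ we have $D\chi_{E\setminus G}=(1-\chi_G^*)D\chi_E-\chi_E^*D\chi_G$. So $P(E\setminus G)\le I+J$, where
\[
I=\int_\Omega(1-\chi_G^*)|D\chi_E|+\int_{\partial\Omega}\chi_{E\setminus G},\qquad J=\int_\Omega\chi_E^*|D\chi_G| .
\]
Since $\chi_G^*=1$ where $\tilde V>s$, and likewise for traces, \eqref{defect} gives $(t-s)I\le\|(\mu-\eta)^+\|$. Finally, \eqref{green} and $(W,D\chi_G)=|D\chi_G|$ give
\[
0\le\int_\Omega\chi_{E\setminus G}^*\,d\hat\gamma=\int_\Omega(W,D\chi_{E\setminus G})+\int_{\partial\Omega}\chi_{E\setminus G}\le I-J .
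\]
Therefore $P(E\setminus G)\le2I$.
\end{proof}

\begin{lemma}\label{min}
Let $(v_i,z_i,\mu_i)$, $i=1,2$, be nonzero solutions, and set
\[
V=\min\{v_1,v_2\},\qquad Z=z_1\chi_{\{v_1\le v_2\}}+z_2\chi_{\{v_1>v_2\}},\qquad\eta=-\dv Z .
\]
Then $(V,Z,\eta)$ is a solution, and $\eta\ge\mu_{1,d}\wedge\mu_{2,d}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the interior.} Let $\phi_i,w_i,\gamma_i$ be as in Lemma \ref{nojump}. Put $\psi=\phi_1-\phi_2$, $\phi=\log V=\phi_1-\psi^+$, $A_1=\{\tilde\psi\le0\}$ and $A_2=\{\tilde\psi>0\}$. Then $D\phi=\chi_{A_1}D\phi_1+\chi_{A_2}D\phi_2$. By Lemma \ref{lin} and \eqref{weq},
\begin{equation}\label{onAi}
(w_i,D\phi)=|D\phi|\quad\text{and}\quad\gamma_i=|D\phi|+\mu_{i,d}/\tilde V\qquad\text{on }A_i .
\end{equation}
Moreover,
\[
(w_1-w_2,D\psi)=\big(|D\phi_1|-(w_2,D\phi_1)\big)+\big(|D\phi_2|-(w_1,D\phi_2)\big)\ge0 .
\]

Let $S\in C^1([0,\infty))$ be nonincreasing, equal to $1$ on $[0,t]$ and to $0$ on $[t+\delta,\infty)$. Set $\Phi(r)=e^rS(e^r)$. Let $h\in C^1(\R)$ be nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\varepsilon,\infty)$. Set $h_1=1-h(\tilde\psi)$ and $h_2=h(\tilde\psi)$. By \eqref{leib} and Lemma \ref{lin},
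\begin{multline*}
-\dv\Big(\Phi(\phi)\sum_ih_iw_i\Big)=\sum_ih_i\big(\Phi(\tilde\phi)\gamma_i-\Phi'(\tilde\phi)(w_i,D\phi)\big)\\
+\Phi(\tilde\phi)h'(\tilde\psi)(w_1-w_2,D\psi).
\end{multline*}
We drop the last term, which is nonnegative, and let $\varepsilon\to0$, so that $h_i\to\chi_{A_i}$. Using \eqref{onAi} and $\Phi(r)-\Phi'(r)=-e^{2r}S'(e^r)$, we obtain
\[
-\dv(S(V)Z)\ge|D\Gamma(V)|+S(\tilde V)\,\mu_{1,d}\wedge\mu_{2,d},\qquad\Gamma(s)=-\int_0^srS'(r)\,dr .
\]
As $\delta\to0$, this becomes
\[
-\dv(Z\chi_{\{V\le t\}})\ge t|D\chi_{\{V>t\}}|+\chi_{\{\tilde V\le t\}}\,\mu_{1,d}\wedge\mu_{2,d} .
\]
Letting $t\to\infty$ gives $\eta\ge\mu_{1,d}\wedge\mu_{2,d}$. Hence $(V,Z,\eta)$ is a local solution in $\Omega$. By \eqref{mass}, $\eta(\Omega)\le\int_{\partial\Omega}V<\infty$.

\emph{Step 2: the boundary.} The fields $W=Z/V$ and $w_1+w_2-W$ belong to $\DM(\Omega)$ and have modulus at most $1$. Their normal traces add up to $-2$, so $[W,\nu]=-1$. By \eqref{greent}, $\eta^t(\Omega)\to\int_{\partial\Omega}V$.

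Take a sequence $t\to\infty$ of levels regular for $v_1$, $v_2$ and $V$. Since $|D\chi_{\{V>t\}}|\le|D\chi_{\{v_1>t\}}|+|D\chi_{\{v_2>t\}}|$, formula \eqref{mut} gives $\eta^t\le\eta+\mu_1^t+\mu_2^t$. The right side converges narrowly by Lemma \ref{bdry}, so the sequence $\eta^t$ is tight. Therefore $\eta(\Omega)=\lim\eta^t(\Omega)=\int_{\partial\Omega}V$, and Lemma \ref{bdry} concludes the proof.
\end{proof}

Applying Lemma \ref{ord} to $v_1$ and $\min\{v_1,v_2\}$, we conclude that
\begin{equation}\label{diffuse}
\text{estimate \eqref{stab} holds whenever }\mu_1,\mu_2\ll\HH .
\end{equation}
If one datum is zero, \eqref{stab} follows from \eqref{marc} instead.

As a consequence, any solution is close to a Lipschitz function wherever its datum is small.

\begin{lemma}\label{approx}
Let $(v,z,\mu)$ be a nonzero solution and let $B_r=B_r(x)\Subset\Omega$. There is a function $0\le g\le v$ on $B_{r/4}$ that satisfies \eqref{lip} and
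\[
\big|B_{r/4}\cap\{g<s,\ v>t\}\big|^{1/N'}\le C(N)\,\frac{\mu(\overline B_r)}{t-s}\quad\text{for all }0<s<t .
\]
\end{lemma}

\begin{proof}
Let $\tau$ be a solution whose datum is Lebesgue measure. It is positive a.e., and locally bounded by Lemma \ref{ode}(b). By Lemma \ref{min}, $V_k=\min\{v,k\tau\}$ is a solution, with a field $Z_k$ and a datum $\eta_k$. Since $Z_k$ is locally bounded, $\eta_k\ll\HH$. As $k\to\infty$, $V_k\uparrow v$ and $Z_k\to z$ in $L^1$. Hence $\limsup_k\eta_k(B_r)\le\mu(\overline B_r)$.

Let $g_k$ be the solution given by Proposition \ref{exist} for the datum $\eta_k\res(\Omega\setminus B_r)$. By \eqref{diffuse}, $g_k\le V_k\le v$ and
\[
P\big(\{V_k>t\}\setminus\{g_k>s\}\big)\le\frac{2\eta_k(B_r)}{t-s}.
\]
The functions $g_k$ satisfy \eqref{lip} and are bounded in $L^1$. So a subsequence converges uniformly on $B_{r/4}$ to some $g$. The isoperimetric inequality and Fatou's lemma give the estimate.
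\end{proof}

\subsection{The concentrated part of the datum}

We begin with the rigidity property that closes the blow-up argument.

\begin{lemma}\label{rigid}
For $i=1,2$, let $\phi_i$ be locally Lipschitz in an open set, and let $w_i$ satisfy there
\[
|w_i|\le1,\qquad-\dv w_i=w_i\cdot\nabla\phi_i=|\nabla\phi_i| .
\]
Put $V_i=e^{\phi_i}$ and $Y_i=V_iw_i$. If the field
\[
Y=\frac{V_2^2\,Y_1+V_1^2\,Y_2}{(V_1+V_2)^2}
\]
is divergence free, then $\nabla\phi_1=\nabla\phi_2$ a.e.
\end{lemma}

\begin{proof}
We have $\dv Y_i=0$. With $q=V_1/V_2$, we have $Y=(Y_1+q^2Y_2)/(1+q)^2$, so
\[
0=\dv Y=-\frac{2qV_1}{(1+q)^3}\,(w_1-w_2)\cdot(\nabla\phi_1-\nabla\phi_2).
\]
The scalar product is the sum of the nonnegative terms $|\nabla\phi_1|-w_2\cdot\nabla\phi_1$ and $|\nabla\phi_2|-w_1\cdot\nabla\phi_2$. Hence $w_j\cdot\nabla\phi_i=|\nabla\phi_i|$ for all $i,j\in\{1,2\}$.

Let $\xi$ be a smooth field with compact support, and set $\phi_i^\varepsilon(x)=\phi_i(x+\varepsilon\xi(x))$. For small $|\varepsilon|$ and $j=1,2$,
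\[
I_i(\varepsilon):=\int\big(|\nabla\phi_i^\varepsilon|-|\nabla\phi_i|\big)\ge\int w_j\cdot\nabla(\phi_i^\varepsilon-\phi_i)=\int|\nabla\phi_j|\,(\phi_i^\varepsilon-\phi_i).
\]
Both sides vanish at $\varepsilon=0$ and are differentiable there: the left side by a change of variables, the right side by dominated convergence. So their derivatives agree, that is, $I_i'(0)=\int|\nabla\phi_j|\,\xi\cdot\nabla\phi_i$ for both values of $j$.

Since $\xi$ is arbitrary, $(|\nabla\phi_1|-|\nabla\phi_2|)\nabla\phi_i=0$ a.e.\ for $i=1,2$. Thus $|\nabla\phi_1|=|\nabla\phi_2|$ a.e. As $\nabla\phi_i=|\nabla\phi_i|w_1$ for both $i$, the gradients coincide.
\end{proof}

Let $(v_i,z_i,\mu_i)$, $i=1,2$, be nonzero solutions. For $\lambda>0$, Lemma \ref{min} shows that $\min\{v_1,\lambda v_2\}$ is a solution, with field and datum
\[
Z_\lambda=z_1\chi_{\{v_1\le\lambda v_2\}}+\lambda z_2\chi_{\{v_1>\lambda v_2\}},\qquad\eta_\lambda=-\dv Z_\lambda\ge0 .
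\]

\begin{proposition}\label{key}
For all but countably many $\lambda>0$, one has $\eta_\lambda\ge\mu_1\wedge(\lambda\mu_2)$.
\end{proposition}

\begin{proof}
By Lemma \ref{min}, the inequality holds outside the $\HH$-null set $\Sigma=\Sigma_{v_1}\cup\Sigma_{v_2}$. Put $\sigma=\mu_1+\mu_2$, $a_i=d\mu_i/d\sigma$, $b_\lambda=d\eta_\lambda/d\sigma$ and
\[
A_\lambda=\big\{x\in\Sigma:\ b_\lambda(x)<\min\{a_1(x),\lambda a_2(x)\}\big\}.
\]
We claim that $\sigma(A_\alpha\cap A_\beta)=0$ whenever $\alpha<\beta$. Since $\sigma$ is finite, the claim implies that $\sigma(A_\lambda)=0$ for all but countably many $\lambda$, which proves the proposition.

Suppose that $\sigma(A_\alpha\cap A_\beta)>0$ for some $\alpha<\beta$. We follow three fields through a blow-up:
\begin{align*}
X_1&=z_1-Z_\beta=(z_1-\beta z_2)\chi_{\{v_1>\beta v_2\}},\\
X_2&=\alpha z_2-Z_\alpha=(\alpha z_2-z_1)\chi_{\{v_1\le\alpha v_2\}},\\
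X_3&=\int_0^\infty Z_\lambda\,\frac{2\,d\lambda}{(1+\lambda)^3}=\frac{v_2^2\,z_1+v_1^2\,z_2}{(v_1+v_2)^2}.
\end{align*}
The divergences of $X_1$ and $X_2$ are Radon measures. So is that of $X_3$, because $-\dv X_3\ge0$.

\emph{Step 1: blow-up.} By \eqref{dens} and \eqref{bes}, we can choose $x_0\in A_\alpha\cap A_\beta\cap\Theta_\sigma$ at which \eqref{bes} holds for the five measures $\mu_1$, $\mu_2$ and $-\dv X_j$, $j=1,2,3$. The corresponding constants are
\[
a_1>0,\qquad a_2>0,\qquad c_1=a_1-b_\beta>0,\qquad c_2=\alpha a_2-b_\alpha>0,\qquad c_3\in\R,
\]
all evaluated at $x_0$.

Fix $B_R(x_0)\Subset\Omega$. The function $\theta(r)=r^{1-N}\sigma(\overline B_r(x_0))$ is upper semicontinuous on $(0,R]$ and unbounded near $0$. So there are $r_n\to0$ with
\[
t_n:=\theta(r_n)=\max_{[r_n,R]}\theta\to\infty .
\]
Rescale functions and fields by $g_n(y)=g(x_0+r_ny)/t_n$, and measures by $\pi_n(A)=\pi(x_0+r_nA)/(t_nr_n^{N-1})$. Then
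\[
\sigma_n(\overline B_1)=1,\qquad\sigma_n(\overline B_2)\le2^{N-1},
\]
and $v_{i,n}$ is bounded in $L^1(B_2)$ by Lemma \ref{ode}(b).

Along a subsequence, $\sigma_n\to\bar\sigma$ weakly-$*$ in $B_2$, and $\bar\sigma(\overline B_1)\ge1$. By Lemma \ref{comp} and \eqref{bes}, we may assume that $(v_{i,n},z_{i,n},\mu_{i,n})$ converges to a local solution $(V_i,Y_i,a_i\bar\sigma)$ in $B_2$. Since $a_i\bar\sigma\ne0$, Lemma \ref{nojump} gives $V_i>0$ a.e.\ and $\log V_i\in DBV_\loc(B_2)$.

The fields $X_{j,n}$ are dominated by a multiple of $v_{1,n}+v_{2,n}$. So we may also assume that $X_{j,n}\rightharpoonup\bar X_j$ in $L^1_\loc(B_2)$. Then $-\dv\bar X_j=c_j\bar\sigma$ for $j=1,2,3$. The a.e.\ convergence of $v_{i,n}$ gives
\begin{gather}
|\bar X_1|\le2V_1\chi_{\{V_1\ge\beta V_2\}},\qquad|\bar X_2|\le2\alpha V_2\chi_{\{V_1\le\alpha V_2\}},\label{supp}\\
\bar X_3=\frac{V_2^2\,Y_1+V_1^2\,Y_2}{(V_1+V_2)^2}.\notag
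\end{gather}

\emph{Step 2: the set $K=\supp\bar\sigma$ is $\HH$-null.} Let $x\in B_2\setminus(\Sigma_{V_1}\cup\Sigma_{V_2})$. Since $\alpha<\beta$, at least one of the following two cases occurs.

If $\tilde V_1(x)<\beta\tilde V_2(x)$, choose $t$ strictly between these numbers. By Lemma \ref{ode}(c), $\beta V_2>t$ a.e.\ near $x$. So $|\bar X_1|\le2V_1\chi_{\{V_1>t\}}$ near $x$. Since $c_1>0$, Lemma \ref{thin} applied to $V_1$ and $\bar X_1$ gives $x\notin K$.

If $\tilde V_1(x)>\alpha\tilde V_2(x)$, choose $t$ with $\tilde V_2(x)<t<\tilde V_1(x)/\alpha$. Then $V_1>\alpha t$ a.e.\ near $x$, so $|\bar X_2|\le2\alpha V_2\chi_{\{V_2>t\}}$ near $x$. Since $c_2>0$, Lemma \ref{thin} applied to $V_2$ and $\bar X_2$ gives $x\notin K$.

Thus $K\subset\Sigma_{V_1}\cup\Sigma_{V_2}$, and $\HH(K)=0$.

\emph{Step 3: $\log V_i$ is locally Lipschitz in $B_2\setminus K$.} Let $B_r(x)\Subset B_2\setminus K$. Then $\mu_{i,n}(\overline B_r(x))\to0$. Apply Lemma \ref{approx} to $v_{i,n}$ in the rescaled domain. The resulting functions satisfy \eqref{lip} and are bounded in $L^1$, so a subsequence converges uniformly on $B_{r/4}(x)$. The limit $g$ satisfies \eqref{lip}, $g\le V_i$, and $|\{g<s,\ V_i>t\}|=0$ for all $0<s<t$. Hence $V_i=g$ a.e.\ in $B_{r/4}(x)$. (This step also follows from \cite[Theorem 1.1]{CL} and Lemma \ref{ode}.)

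\emph{Step 4: conclusion.} In the open set $B_2\setminus K$ we have $\dv\bar X_3=0$. By \eqref{weq} and Step 3, Lemma \ref{rigid} applies there to $\phi_i=\log V_i$ and $w_i=Y_i/V_i$. So $D\log(V_1/V_2)$ vanishes in $B_2\setminus K$. The derivative of a $BV$ function does not charge the $\HH$-null set $K$. Therefore $V_1/V_2$ is constant in $B_2$.

This constant is smaller than $\beta$ or larger than $\alpha$. By \eqref{supp}, $\bar X_1=0$ or $\bar X_2=0$. Since $c_1,c_2>0$, we get $\bar\sigma=0$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $v_1,v_2$ be any solutions with data $\mu_1,\mu_2$. If one of them is zero, \eqref{stab} follows from \eqref{marc}. Otherwise, fix $0<s<t$ and take $\lambda<t/s$ as in Proposition \ref{key}. Apply Lemma \ref{ord} to $v_1$ and $\min\{v_1,\lambda v_2\}$ at the levels $\lambda s<t$. This gives
\[
P\big(\{v_1>t\}\setminus\{v_2>s\}\big)\le\frac{2\|(\mu_1-\eta_\lambda)^+\|}{t-\lambda s}\le\frac{2\|(\mu_1-\lambda\mu_2)^+\|}{t-\lambda s}.
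\]
Letting $\lambda\to1$ proves \eqref{stab}. If $\mu_1\le\mu_2$, the sets $\{v_1>t,\ v_2\le s\}$ are null for all $s<t$, so $v_1\le v_2$ a.e. This proves (ii) and uniqueness.

Existence is Proposition \ref{exist}. The other statements in (i) follow from Lemmas \ref{nojump}, \ref{bdry} and \ref{equiv}. Assertion (iii) follows from Lemma \ref{comp} and uniqueness, and (iv) is Lemma \ref{equiv}.
\end{proof}

\section{Regularity results}\label{s6}

By uniqueness, the properties of the solution constructed in Proposition \ref{exist} hold for every solution. The stability estimate also gives H\"older dependence on the datum in the Marcinkiewicz space.

\begin{theorem}
Let $u,u_1,u_2$ be the solutions of \eqref{P} with data $\mu,\mu_1,\mu_2\in\mathcal M^+(\Omega)$. There is $C=C(N)$ such that the following hold.
\begin{enumerate}
\item[(a)] If $\mu\ne0$, then $u$ is positive and locally Lipschitz in $\Omega\setminus\supp\mu$, and
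\[
m|\nabla\log u(x)|\le\frac C{\operatorname{dist}(x,\partial\Omega\cup\supp\mu)}\quad\text{a.e.\ there.}
\]
\item[(b)] For a.e.\ $x\in\Omega$ and every $B_R(x)\Subset\Omega$,
\[
u^m(x)\le C\Big(\fint_{B_R(x)}u^m+\sup_{0<\rho\le R}\frac{\mu(B_\rho(x))}{\rho^{N-1}}\Big).
\]
\item[(c)] For every $\delta>0$,
\[
\delta\,\big|\{u_1^m-u_2^m>\delta\}\big|^{1/N'}\le C\,\|(\mu_1-\mu_2)^+\|^{\frac N{2N-1}}\,\|\mu_1\|^{\frac{N-1}{2N-1}} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is \eqref{lip}. Part (b) is Lemma \ref{ode}(b) at a Lebesgue point.

For (c), put $v_i=u_i^m$, $\varepsilon=\|(\mu_1-\mu_2)^+\|$ and $M=\|\mu_1\|\ge\varepsilon$. By comparison we may assume $\varepsilon>0$. For every integer $J\ge1$,
\[
\{v_1-v_2>2\delta\}\subset\{v_1>J\delta\}\cup\bigcup_{j=1}^J\{v_1>(j+1)\delta,\ v_2\le j\delta\}.
\]
By \eqref{marc}, \eqref{stab} and the isoperimetric inequality,
\[
\delta^{N'}|\{v_1-v_2>2\delta\}|\le C\big((M/J)^{N'}+J\varepsilon^{N'}\big).
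\]
Choose $J=\lceil(M/\varepsilon)^{N/(2N-1)}\rceil$.
\end{proof}

\begin{remark}
The constants in \eqref{marc} and \eqref{stab} are optimal. In $\Omega=B_R(0)$, the solution with datum $a\delta_0$ is
\[
u^m=\frac a{N\omega_N|x|^{N-1}},\qquad z=-u^m\frac x{|x|}.
\]
It gives equality in \eqref{marc} for large $t$. Next take $\mu_1=ct\delta_0$ and $\mu_2=c's\delta_0$, with $0<c'<c<P(B_R)$. The left side of \eqref{stab} is then $c+c'$, and the right side is $2(ct-c's)/(t-s)$. Their ratio tends to $1$ as $c'\uparrow c$.
\end{remark}

\end{document}
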